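Claude

*Autonomous unpublished manuscript*

**Optimal Size Bound for Linked Polymers:** Kantor and Kardar (KK) [1,2] studied an ideal chain of length $N$ in which $M$ pairs of monomers, drawn uniformly at random, are tied together. Bryngelson and Thirumalai [3] had predicted that a vanishing density of such links localizes the chain. KK objected that the two dangling ends alone make the averaged squared end to end distance $r^2$ at least about $N/M$. Their simulations gave $r^2\approx1.5N/M$, and Solf and Vilgis [4] found $R_g^2\approx0.26N/M$ for the radius of gyration. The argument of KK does not control the interior of the molecule, or links chosen in any other way, and both prefactors are numerical estimates.

We show that no choice of $o(N)$ links, however correlated, can localize the chain, and we find the best constants. Since a single link can make $r$ vanish, the appropriate measure of size is $R_g$. Every connected ideal network of total length $N$, with $\beta$ independent loops and $k$ free ends, obeys
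$$R_g^2\ \ge\ \frac{N}{6\beta+2k+6}. \tag{1}$$
For $k=0$ this is attained for every $\beta\geq1$. A chain with $M$ links has $\beta\le M$ and $k\le2$, so for **every** placement of the links
$$R_g^2\ \ge\ \frac{N}{6M+10}. \tag{2}$$
Neither the 6 nor the 10 can be improved: some placements give $R_g^2=N/[6M+10+O(1/M)]$.

For uniformly random links we obtain the exact prefactors. With $\mathbb E$ the average over links, there is a $c>0$ such that
$$\mathbb E\,r^2=\kappa\frac NM\,[1+O(M^{-c})],\qquad \mathbb E\,R_g^2=\gamma\frac NM\,[1+O(M^{-c})]. \tag{3}$$
Here $\kappa=\int_0^\infty f\,dt$ and $\gamma=\frac12\int_0^\infty f^2dt$, where $f$ is the unique solution with values in $[0,1]$ of
$$tf''=f-f^3,\qquad f(0)=1,\quad f(\infty)=0. \tag{4}$$
We prove that
$$1.312\le\kappa\le1.326,\qquad 0.260\le\gamma\le0.264. \tag{5}$$
Thus the value 0.26 is confirmed. The value 1.5, and the ratio $R_g^2/r^2\approx1/6$ suggested in [2,4], do not hold as $M\to\infty$.

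We use the continuum limit and the units of KK. A network is a finite graph whose edges (strands) are wires of unit resistivity, and links are shorts. The thermal mean squared distance between two points is their effective resistance $R(x,y)$. Hence $r^2=R(0,N)$ and
$$T\equiv NR_g^2=\frac1{2N}\iint R(y,z)\,dy\,dz .$$
We use the Thomson and Dirichlet principles [5]. They imply that an effective resistance is increasing, concave, and homogeneous of degree one in the individual resistances.

*The lower bound.* We prove (1) by estimating the derivative $H_e=\partial T/\partial\ell_e$ with respect to the length of each strand $e$.

Cut $e$ at a point $x$, which may be one of its ends. If the network remains connected, let $\Lambda_e$ be the resistance between the two sides of the cut. Let $h$ be the potential when these sides are held at 0 and 1. Otherwise $e$ is called a bridge; we then set $\Lambda_e=\infty$, and let $h$ be 0 on one component and 1 on the other.

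By reciprocity, a unit current from $y$ to $z$ in the uncut network sends a current $\pm[h(y)-h(z)]$ through $x$. Inserting a length $\epsilon$ at $x$ therefore raises $R(y,z)$ by $\epsilon[h(y)-h(z)]^2+O(\epsilon^2)$. It also adds new points and increases $N$. Collecting these three contributions gives
$$H_e=N\,{\rm Var}\,h+G(x),\qquad G(x)=\frac1N\int R(x,y)\,dy-\frac TN . \tag{6}$$
Means and variances over the network are taken with the measure $dy/N$. The quantity $G(x)$ is the mean squared distance of $x$ from the center of mass. By the Dirichlet principle, any continuous trial function $\psi$, with mean $\bar\psi$, gives
$$G(x)\ \ge\ \frac{[\psi(x)-\bar\psi]^2}{\int\psi'^2\,dy}. \tag{7}$$

The central estimate is that every strand which is not a bridge satisfies
$$\frac1{3H_e}\ \le\ \frac1{\Lambda_e}+\frac1N . \tag{8}$$
Write $\Lambda=\Lambda_e$ and $a=\Lambda/N$. Let $F(s)$ be the fraction of the total length on which $h\le s$. At almost every level $s\in(0,1)$, the slopes $|h'|$ of the strands crossing that level add up to the total current $1/\Lambda$. In particular each slope is at most $1/\Lambda$, so
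$$dF\ge a\,ds,\qquad 0<a\le1 .$$
Put $\bar F=\int_0^1F\,ds$, $A={\rm Var}\,h$, and $B=\int_0^1(F-\bar F)^2ds$.

In (7) take $\psi=\Psi(h)$ with $\Psi'=F-\bar F$. This function is continuous across the cut because $\Psi(0)=\Psi(1)$. Summing over levels gives $\int\psi'^2dy=B/\Lambda$. Integration by parts gives $\psi(x)-\bar\psi=\int_0^1\Psi'F\,ds=B$. Hence $G(x)\ge\Lambda B$ and $H_e\ge N(A+aB)$. Equation (8) now follows from
$$A+aB\ \ge\ \frac{a}{3(1+a)} . \tag{9}$$

If $a=1$, then $F(s)=s$ and (9) is an equality. For $a<1$, follow the graph of $F$ from $(0,0)$ to $(1,1)$, filling jumps with vertical segments. Use the coordinates
$$u=s-\bar h,\qquad v=F-\bar F,\qquad z=u-av .$$
Along this curve $A+aB=\int(u^2dv+av^2du)$, and
$$u^2dv+av^2du=d\!\left(\tfrac23a^2v^3+av^2z\right)+z^2dv .$$
The constraint $dv\ge a\,du$ implies $dv\ge a\,dz/(1-a^2)$. Therefore $A+aB$ is at least the increment along the curve of
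$$\tfrac23a^2v^3+av^2z+\frac{az^3}{3(1-a^2)} .$$
The increments of $v$ and $z$ are $1$ and $1-a$. Write their end values as $v_0\pm\frac12$ and $z_0\pm\frac12(1-a)$. The increment of the last expression is then
$$a(1+a)\left(v_0+\frac{z_0}{1+a}\right)^2+\frac a{3(1+a)},$$
which proves (9), and hence (8).

Next let $e$ have a free end $x$, and put $\alpha=\ell_e/N$. In (7), let $\psi$ have slope $-(1-s/N)$ at distance $s$ from $x$ along $e$, and be constant elsewhere. This gives
$$H_e\ge\int_0^{\ell_e}(1-s/N)^2ds=\ell_e\left(1-\alpha+\tfrac13\alpha^2\right).$$
Since $(1+3\alpha)(1-\alpha+\frac13\alpha^2)=1+\alpha(2-\frac83\alpha+\alpha^2)\ge1$, we obtain
$$\frac{\ell_e}{3H_e}\ \le\ \frac13+\frac{\ell_e}N . \tag{10}$$

Other bridges are eliminated by passing to an optimal network. Fix the graph and $N$, and minimize the continuous function $T$ over all lengths $\ell_e\ge0$. Contract the strands of zero length. Contracting a strand between distinct vertices increases neither $\beta$ nor $k$. Removing a strand that closes on itself lowers $\beta$ by one and creates at most one free end. Thus $6\beta+2k$ does not increase, and it suffices to prove (1) for the minimizer.

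Erase its vertices of degree two, keeping one if the network is a ring. All lengths are now positive, so stationarity forces all the $H_e$ to have a common value $H$. Since $T$ is homogeneous of degree two, $NH=2T$, that is, $H=2R_g^2$.

Suppose that the minimizer has a bridge $e$ without a free end. Deleting $e$ leaves two parts. Let the shorter have length $\mu N$, with $0<\mu<\frac12$, and let $x$ be the vertex where it meets $e$. Cutting $e$ at $x$ gives ${\rm Var}\,h=\mu(1-\mu)$.

Now cut another strand $e'$ at $x$ instead, holding the vertex at potential 0. The new $h$ lies in $[0,1]$ and vanishes outside the shorter part. It is not identically 1 on that part, because $x$ has degree at least three. Hence $\bar h<\mu$, and ${\rm Var}\,h\le\bar h(1-\bar h)<\mu(1-\mu)$. The term $G(x)$ in (6) is the same for both cuts. So $H_{e'}<H_e$, a contradiction.

Every strand of the minimizer therefore obeys (8) or (10). The resistance between the ends of $e$ is $R_e=\ell_e(1-\ell_e/\Lambda_e)$. Foster's theorem [6] states that $\sum_eR_e/\ell_e$ is one less than the number of vertices, so $\sum_e\ell_e/\Lambda_e=\beta$. Adding the estimates for all strands,
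$$\frac N{6R_g^2}=\sum_e\frac{\ell_e}{3H_e}\ \le\ \beta+\frac k3+1 ,$$
which is (1).

To see that the bound is sharp, join two poles by $n=\beta+1$ strands of unit length. For points at distances $s,s'$ from one pole,
$$R=\frac{(s-s')^2}{n}+\begin{cases}s(1-s)+s'(1-s')&\text{on different strands,}\\ |s-s'|\,(1-|s-s'|)&\text{on the same strand.}\end{cases}$$
The average of $R$ is $\frac13$. Thus $R_g^2=\frac16=N/(6\beta+6)$, and (1) is an equality.

Now attach a fixed number $k$ of tails of length $\frac13$ to the poles, so that $N=n+k/3$. The mean resistance from a pole to the $n$ strands is $\frac16+\frac1{3n}$. Consequently
$$\iint R=\frac{n^2}3+\frac{2kn}9+O(1)=\frac{N^2}3+O(1),$$
and $N/R_g^2=6\beta+2k+6+O(1/\beta)$. For $k=2$ this network is a chain of length $M+\frac53$ in which $j+\frac13$ is linked to $j+\frac73$, for $j=0,\dots,M-1$. Rescaling lengths proves the optimality of (2).

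*Random links.* Near a given monomer the network resembles a tree in which each segment has three daughters. We first solve this tree, and then show that it governs the finite chain.

Give the segments independent exponential resistances $\xi_e$ of mean one, and let the root segment be generation 0. Let $X_m^b$ be the resistance of the tree when the segments of generation $m$ are given resistance $b$ and grounded. Here $b$ is a constant, or a random variable sampled independently for each segment. The law of $X_m^b$ is obtained from that of $b$ by $m$ iterations of
$$X\ \mapsto\ \xi+Y,\qquad Y=(X_1^{-1}+X_2^{-1}+X_3^{-1})^{-1}, \tag{11}$$
where the $X_i$ are independent copies of $X$.

The sequence $X_m^0$ increases to a fixed point of (11), which we now call $X$. The flow that splits equally at every junction has energy $Z=\sum_e9^{-|e|}\xi_e$, with $|e|$ the generation. Hence $\mathbb EX\le\mathbb EZ=\frac32$.

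Let $g(t)=\mathbb E e^{-t/X_1}$ describe an arbitrary input to (11), and let $\tilde g$ describe the output. The function $w=e^{-t/(s+Y)}$ satisfies $\partial_sw=t\,\partial_t^2w$. Integrating against $e^{-s}ds$ and averaging gives
$$\tilde g-t\tilde g''=g^3,\qquad \tilde g(0)=1,\quad\tilde g(\infty)=0 . \tag{12}$$
In particular $f(t)=\mathbb Ee^{-t/X}$ solves (4). Moreover, $I_j=\int_0^\infty f^jdt$ is the mean resistance of $j$ independent trees in parallel.

Consider smooth functions $p$ on $(0,\infty)$ with values in $[0,1]$, $p(0^+)=1$ and $p(\infty)=0$. Call $p$ *upper* if $tp''\le p-p^3$, and *lower* if the reverse inequality holds. If $p$ is upper and $g\le p$, then $(1-t\partial_t^2)(p-\tilde g)\ge0$. This excludes a negative minimum of $p-\tilde g$, so $\tilde g\le p$. Likewise $g\ge p$ implies $\tilde g\ge p$ when $p$ is lower. Iterating from $g=0$ shows that $f$ lies below every upper function.

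To prove uniqueness, let $g$ be any solution of (4) with values in $[0,1]$. It is upper, so $g\ge f$. It is also convex with $tg''\le1$. Thus $g'=O(\ln(1/t))$ at 0 and $tg'\to0$ at infinity, which justifies the following integrations by parts. Multiplying (4) by $g'$ gives $\int g'^2dt=\frac12$, and the same holds for $f$. Therefore
$$0=\int(f'^2-g'^2)\,dt=\int(g-f)(f''+g'')\,dt .$$
Since $f''>0$, we conclude that $g=f$.

It follows that the boundary condition on the tree is irrelevant. For a constant $L\ge0$, give each segment of generation $m$ the resistance $Z_e+L$, where $Z_e$ is the analogue of $Z$ for its subtree. We have $Z_e+L\ge\xi_e+\frac19\sum_{e'}(Z_{e'}+L)$, the sum running over daughters. Three resistances in parallel give at most one ninth of their sum. The resistance of the tree therefore decreases with $m$, to an integrable fixed point of (11) that is at least $X$. By uniqueness this fixed point equals $X$, and so $X_m^L\to X$ in mean. The same holds for any $b$ of finite mean, because $X_m^b\ge X_m^0$, while concavity gives $\mathbb EX_m^b\le\mathbb EX_m^{\mathbb Eb}$.

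We can now prove (5). Define $p=e^{-u}$ through $t=\tau(u)$, where $\tau$ is an increasing polynomial with $\tau(0)=0$. Then $p''=p(\tau'+\tau'')/\tau'^3$. So $p$ is upper if
$$\Delta=2\tau'^3-\frac\tau u(\tau'+\tau'')\,\frac{2u}{1-e^{-2u}}$$
is nonnegative, and lower if $\Delta\le0$. The power series of $(3-2u)e^{2u}$ and $(1-u+u^2/3)e^{2u}$ show that
$$\frac{3+4u+2u^2}{3+u}\ \le\ \frac{2u}{1-e^{-2u}}\ \le\ 1+u+\frac{u^2}3 .$$
For $\tau_+=0.8\,(u+0.3u^2+u^3/30)$, the right inequality yields
$$\frac{\Delta}{0.8^2}\ \ge\ \frac{30u^2+1011u^3+668u^4+148u^5+11u^6}{22500}\ \ge\ 0 .$$
For $\tau_-=0.78\,(u+0.3u^2)$, the left inequality yields
$$-\frac{(3+u)\Delta}{0.78^2}\ \ge\ 0.12-0.344u+0.1976u^2+0.18432u^3+0.02304u^4 .$$
Since $u^3\ge u^2-u/4$, the right side is at least $0.12-0.39008u+0.38192u^2$. This quadratic has negative discriminant and is positive.

Thus the corresponding functions $p_+$ and $p_-$ are upper and lower, and $f\le p_+$. Also $p_-\le(1+t/4)^{-2}$, because $\tau_-\le4(e^{u/2}-1)$. The function $(1+t/4)^{-2}$ equals $\mathbb Ee^{-t/b}$ for an inverse gamma variable $b$ of mean 4. Iterating (12) from it gives $p_-\le f$. From $\int p^jdt=\int e^{-ju}\tau'du$ we find
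$$0.312\le I_3\le\tfrac{44}{135},\qquad 0.22425\le I_4\le0.2325 .$$

Averaging (11) gives $I_1=1+I_3$. Multiplying (4) by $f$ and by $tf'$ and integrating gives
$$\tfrac12-\int tf'^2dt=I_2-I_4,\qquad \int tf'^2dt=\tfrac12I_2-\tfrac14I_4 .$$
Hence
$$\kappa=1+I_3,\qquad \gamma=\tfrac16+\tfrac5{12}I_4 ,$$
and (5) follows.

The error term in (3) requires exponential decay of $\delta_m=\mathbb E(X_m^{3/2}-X_m^0)$, where the superscripts are boundary resistances. For inputs $X_i\ge X_i'$ to (11),
$$Y-Y'=\sum_i(X_i-X_i')\,q_iq_i',$$
where $q_i$ and $q_i'$ are the fractions of the current carried by branch $i$. Both fractions are at most $1/(1+\xi_iW_i)$. Here $\xi_i$ is the first resistance of that branch, and $W_i=\sum_{j\ne i}X_j^{-1}$. For $m\ge1$ the difference $X_i-X_i'$ is independent of $(\xi_i,W_i)$. Consequently
$$\delta_{m+1}\le3\,\mathbb E\phi(1/W_1)\,\delta_m,\qquad \phi(y)=\mathbb E\frac{y^2}{(y+\xi)^2}=\int_0^\infty\frac{2(1-e^{-yv})}{(1+v)^3}dv .$$
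The function $\phi$ is increasing and concave, and $\mathbb E(1/W_1)\to I_2<0.53$ as $m\to\infty$.

Integration by parts gives $\phi(y)=y-y^2\,\mathbb E(y+\xi)^{-1}$. The Cauchy–Schwarz inequality gives
$$\mathbb E(y+\xi)^{-1}\ge\frac{[\mathbb E(4-\xi)]^2}{\mathbb E[(4-\xi)^2(y+\xi)]}=\frac9{10y+6}.$$
Thus $\phi(0.53)<0.31$, and $\delta_m=O(0.93^m)$.

We return to the finite chain. Choose as terminals either its two ends or two independent uniform points. Together with the link points, they divide the chain into $n=2M+1$ or $n=2M+3$ segments. The lengths are distributed as $N\xi_i/\sum_j\xi_j$. They are independent of the *arrangement*, by which we mean the uniformly random pairing of the ordered link points and the ranks of the terminals. The sum $\sum_j\xi_j$ is independent of the ratios. By homogeneity, the mean resistance between the terminals is therefore $(N/n)\,\mathbb E\mathcal R$, where $\mathcal R$ is computed with resistances $\xi_i$. To prove (3) we must show that
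$$\mathbb E\mathcal R=2I_j+O(M^{-c}), \tag{13}$$
with $j=1$ for the ends and $j=2$ for uniform points.

Consider the connected graph whose vertices are the $M$ links and whose edges join consecutive link points. Put $\varepsilon=1/100$. We claim that, with probability $1-O(M^{-2})$, every set of $s\le M/2$ vertices has at least $\varepsilon s$ outgoing edges.

For $s\le100$ this follows from connectivity. For larger $s$, a set of $2s$ link points is determined by its boundary gaps along the chain and by whether it contains the first point. So at most $2(2eM/\varepsilon s)^{\varepsilon s}$ such sets have fewer than $\varepsilon s$ boundary gaps. Each is paired within itself with probability $\binom Ms/\binom{2M}{2s}\le(s/M)^s$. The product of these two bounds is at most $2(s/M)^{s/2}$, and its sum over $100<s\le M/2$ is $O(M^{-2})$. This proves the claim.

Since $\mathcal R\le\sum_i\xi_i$, the exceptional arrangements contribute $O(1/M)$ to $\mathbb E\mathcal R$. For the others, all degrees are at most four, so Cheeger's inequality [7] bounds the gap of the graph Laplacian below by $\varepsilon^2/8$. Any sources $J$ on the vertices, with zero sum, can then be carried by a flow $\chi$ with
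$$\sum_e\chi_e^2\le C\sum_vJ_v^2 , \tag{14}$$
where $C$ is an absolute constant. Subdividing edges at the terminals changes $C$ by at most a factor of three. Each terminal is within two segments of a link, so the conditional mean of $\mathcal R$ is uniformly bounded for these arrangements.

Set $m=\lfloor(\ln M)/10\rfloor$. Explore generations $0,\dots,2m$ from both terminals, revealing the partner of each link point reached. There are $O(9^m)$ partners, each uniform among the points not yet paired. With probability $1-O(m81^m/M)=1-O(M^{-1/2})$, all the partners, terminals and chain ends are more than $4m+3$ places apart. The explored regions are then disjoint, and consist of $j$ ternary trees in parallel at each terminal. By the preceding paragraph, arrangements for which this fails contribute $O(M^{-1/2})$ to $\mathbb E\mathcal R$.

Fix an arrangement with both properties. Let $V^-$ and $V^+$ be the resistances of $j$ independent copies of $X_m^0$, respectively $X_m^{3/2}$, in parallel. Monotonicity, concavity and $\mathbb EX\le\frac32$ give
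$$\mathbb EV^-\le I_j\le\mathbb EV^+\le\mathbb EV^-+2\delta_m .$$
Shorting all segments outside the first $m$ generations shows that $\mathcal R$ is at least the sum of two independent copies of $V^-$.

For the upper bound, send from each terminal the unit flow that is optimal for $V^+$. Continue it from generation $m$ to generation $2m$ by equal splitting. Its mean energy is at most $\mathbb EV^+$, and the squares of its exit currents sum to at most $3^{-m}$. Reverse one of the two flows, and connect their exits by a flow $\chi$ as in (14).

This $\chi$ depends on only $O(3^m)$ of the resistances, whose maximum has mean $O(m)$. All other resistances are independent of $\chi$ and have mean one. Hence $\mathbb E\sum_e\xi_e\chi_e^2=O(m3^{-m})$. Thomson's principle and the triangle inequality now give, for the fixed arrangement,
$$2\,\mathbb EV^-\ \le\ \mathbb E\mathcal R\ \le\ \left[(2\,\mathbb EV^+)^{1/2}+O\!\left(m^{1/2}3^{-m/2}\right)\right]^2 .$$
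Since $\delta_m=O(0.93^m)$, this proves (13), and with it (3). The excess of $\mathcal R$ over its lower bound has vanishing mean. We therefore also find that $Mr^2/N$ converges in law to the average of two independent copies of $X$.

The value $3/2$ is what the tree would give if all segments had equal length. With unequal lengths the current favors the short segments, which lowers the prefactor to $\kappa$. Comparing (2) with (5), random links leave $R_g^2$ only about 1.57 times its smallest possible value. These results concern ideal chains and do not address the conjecture of [2] on self-avoidance.

Exact formulas for $R_g$ of a given architecture, with strands of equal length, were obtained by Cantarella *et al.* [8], and the two-pole network is the multi-theta polymer of [9]. Since $T$ is the sum of the reciprocal nonzero Laplacian eigenvalues, (1) is also an isoperimetric inequality for metric graphs. Eigenvalue interlacing alone gives the weaker bound $R_g^2\ge N/[\pi^2(M+1)]$. The closest results we know concern the spectral gap [10,11], and the torsional rigidity and mean distance [12]. Optimizing lengths with contraction of edges, as in [11], and arguing by level sets are standard in that subject. Tree recursions for random resistors appear in [13], and differential equations for the Laplace transform of a tree conductance in [14]. The count used for expansion is of the kind given in [15].

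[1] Y. Kantor and M. Kardar, *Collapse of randomly linked polymers*, cond-mat/9601095.

[2] Y. Kantor and M. Kardar, *Conformations of randomly linked polymers*, cond-mat/9603017.

[3] J. D. Bryngelson and D. Thirumalai, Phys. Rev. Lett. **76**, 542 (1996).

[4] M. P. Solf and T. A. Vilgis, J. Phys. A **28**, 6655 (1995); *Size and scaling in ideal polymer networks*, cond-mat/9608001.

[5] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016).

[6] R. M. Foster, in *Reissner Anniversary Volume* (J. W. Edwards, Ann Arbor, 1949), p. 333.

[7] J. Dodziuk, Trans. Amer. Math. Soc. **284**, 787 (1984); B. Mohar, J. Combin. Theory B **47**, 274 (1989).

[8] J. Cantarella, T. Deguchi, C. Shonkwiler and E. Uehara, arXiv:2004.06199; arXiv:2503.01310.

[9] E. Uehara and T. Deguchi, J. Phys. A **51**, 134001 (2018).

[10] J. B. Kennedy, P. Kurasov, G. Malenová and D. Mugnolo, Ann. Henri Poincaré **17**, 2439 (2016).

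[11] R. Band and G. Lévy, Ann. Henri Poincaré **18**, 3269 (2017).

[12] D. Mugnolo and M. Plümer, arXiv:2112.00782; L. N. Baptista, J. B. Kennedy and D. Mugnolo, arXiv:2312.04952.

[13] J. P. Straley, J. Phys. C **10**, 3009 (1977); G. Grimmett and H. Kesten, J. London Math. Soc. **30**, 171 (1984).

[14] M. J. Stephen, Phys. Rev. B **17**, 4444 (1978); N. Curien and J.-F. Le Gall, Ann. Probab. **45**, 147 (2017).

[15] B. Bollobás, European J. Combin. **9**, 241 (1988).
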